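\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\mbar}{{\overline{M}}}
\newcommand{\so}{{\mathcal{O}}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\sfs}{\mathsf{S}}
\newcommand{\ev}{{\operatorname{ev}}}
\newcommand{\vir}{{\operatorname{vir}}}
\newcommand{\fake}{{\operatorname{fake}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Reconstruction without vanishing conditions]
{Reconstruction in quantum $K$-theory without vanishing conditions}
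\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Pandharipande reconstruct the genus 0 invariants of a subring generated by line bundles from 1-point invariants, assuming self-duality and a vanishing condition. We prove a reconstruction theorem in quantum $K$-theory with neither assumption. For every nonsingular projective variety, the $n$-point invariants of the subring are determined by its 1-point invariants with at most $n-2$ kappa classes. No kappa classes are needed if $n=2$, or if the canonical bundle is nef and the dimension is at most 5. Neither bound can be improved using the genus 0 axioms alone.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{One-point classes}
Let $X$ be a nonsingular projective variety over $\cc$, possibly disconnected. Write $K$ for the topological $K$-ring $K^0(X)\otimes\cc$, identified with $H^{\mathrm{even}}(X,\cc)$ by the Chern character. It carries the pairing $\chi(X,a\otimes b)$.

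Fix line bundles $L_1,\ldots,L_r$ with $L_1$ ample and $L_2=\omega_X$. The \emph{degree} of a curve class $\beta$ is the vector $d=(\la\beta,L_i\ra)\in\zz^r$, and $\mbar_{0,n}(X,d)$ is the space of stable maps of degree $d$. If the $L_i$ span the N\'eron--Severi group, then $d$ records $\beta$ up to torsion. Fix any subset $I\subset\{1,\ldots,r\}$, and let $R\subset K$ be the subalgebra generated by the $L_i$ with $i\in I$.

Number the markings of $\mbar_{0,1+n}(X,d)$ from $0$ to $n$, and let $\cl_i$ be the cotangent lines. The genus 0 quantum $K$-theory of $X$ \cite{lee} consists of the operations
\begin{equation}\label{e:op}
\Omega(\gamma_1,\ldots,\gamma_n)=\ev_{0*}\Big(\so^{\vir}\otimes\cl_0^{k_0}\otimes\bigotimes_{i=1}^n\cl_i^{k_i}\,\ev_i^*\gamma_i\Big)\in K,
\end{equation}
one for each degree $d$ and each choice of integers $k_i$. In general, these operations do not preserve $R$. Our first goal is to describe where their values lie.

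Let $\pi$ be the universal curve over $\mbar_{0,1}(X,d)$, and let $\Psi^m$ be the Adams operations. The $K$-theoretic \emph{kappa classes} are
\[
\kappa_{m,k}=\Psi^m\big(R\pi_*\,\omega_{\log}^{k}\big),\qquad m\ge1,\ k\in\zz .
\]
Like the cotangent line $\cl$, they depend only on the source curve. Let $N_j\subset K$ be the span of $1$ and of the 1-point classes
\[
\ev_*\big(\so^{\vir}\otimes\cl^k\otimes\kappa\big),\qquad d\neq0,\ k\in\zz,
\]
where $\kappa$ is a product of at most $j$ kappa classes. Thus $N_0$ is the span of the coefficients of the small $J$-function.

\begin{theorem}\label{t:1}
Let $n\ge1$ and $\gamma_i\in R\cdot N_{j_i}$. Every operation \eqref{e:op} satisfies
\[
\Omega(\gamma_1,\ldots,\gamma_n)\in R\cdot N_{\,n-1+j_1+\cdots+j_n}.
\]
\end{theorem}

\subsection{Reconstruction}
The \emph{$n$-point invariants of $R$} are the numbers
\[
\chi\Big(\mbar_{0,n}(X,d),\ \so^{\vir}\otimes\bigotimes_i\cl_i^{k_i}\,\ev_i^*\gamma_i\Big),\qquad\gamma_i\in R .
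\]
The \emph{1-point invariants of $R$ with at most $j$ kappa classes} are the numbers
\[
\chi\big(\mbar_{0,1}(X,d),\ \so^{\vir}\otimes\cl^k\otimes\kappa\otimes\ev^*\gamma\big),\qquad\gamma\in R,
\]
with $\kappa$ as above, together with the classical numbers $\chi(X,\gamma)$. For $j=0$, these are the ordinary 1-point descendents.

Lee and Pandharipande \cite[Theorem 2]{lp} reconstruct the $n$-point invariants of $R$ from the ordinary 1-point descendents under two hypotheses. The pairing must be nondegenerate on $R$, and every invariant with one insertion from $R^\perp$ and the others from $R$ must vanish. Together, these say that $R$ is self-dual and is preserved by the operations \eqref{e:op}. The second condition already fails for the Grassmannian $G(2,5)$.

We assume neither. Let $X'$ be a second nonsingular projective variety with line bundles $L'_1,\ldots,L'_r$ as above. Invariants of $X$ and $X'$ are compared by inserting the same monomials in the line bundles, in the same degree $d$. No identification of the two $K$-rings is required.

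\begin{theorem}\label{t:2}
The following hold for all $X$ and $X'$.
\begin{enumerate}
\item[(i)] Let $n\ge2$. If the 1-point invariants of $R$ with at most $n-2$ kappa classes agree, then all $n$-point descendent quantum $K$-invariants of $R$ agree.
\item[(ii)] If the 1-point invariants of $R$ with any number of kappa classes agree, and $X$, $X'$ have the same pure dimension, then all cohomological genus 0 descendent invariants of the ring generated by the $c_1(L_i)$, $i\in I$, agree as well.
\end{enumerate}
\end{theorem}

In particular, the ordinary 1-point descendents of $R$ always determine the 2-point descendents of $R$. For minimal varieties of low dimension, they determine everything.

\begin{theorem}\label{t:3}
Let $X$ and $X'$ have nef canonical bundles and dimension at most $5$. If the ordinary 1-point descendents of $R$ agree, then the $n$-point descendent quantum $K$-invariants of $R$ agree for all $n$.
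\end{theorem}

Theorem \ref{t:2} is obtained by applying Theorem \ref{t:1} to the disjoint union $X\sqcup X'$. The mechanism behind Theorem \ref{t:1} is special to $K$-theory. Let $p$ be a large prime. A $p$-fold cover of a curve of degree $d$, with a tail of degree $e$ attached at a ramification point, contributes a pole at a $p$-th root of unity to the 1-point function in degree $pd+e$. This pole records the 2-point operation of degree $d$, applied to a 1-point class of degree $e$, and twisted by a characteristic class of $X$. We remove the twist by varying the root of unity.

The description of the poles is the adelic characterization of Givental and Tonita \cite{gt}, in the permutation-equivariant form of Givental \cite{gx}. A related Frobenius structure at roots of unity has been studied for quiver varieties by Koroteev and Smirnov \cite{ks}. We also use the divisor relation of \cite{lp}.

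The earlier reconstruction theorems from the small $J$-function known to us need a vanishing or generation hypothesis. In cohomology, Bertram and Kley \cite{bk} require vanishing only for 1-point invariants. Givental \cite{ge,gx} gives explicit formulas when the ring is generated by line bundles. Iritani, Milanov, and Tonita \cite{imt} reconstruct the theory from the $q$-difference structure when $K$ is cyclic under the quantum line bundle operators. Chou and Lee \cite{cl} reduce the case of Calabi--Yau threefolds to \cite{lp}.

\subsection{Applications and limits}
\subsubsection{}
Let $\varphi:K(X)\to K(X')$ be an isometry which intertwines $L_i$ and $L_i'$ for $i\in I$ and matches the small $J$-functions. The space $R\cdot N_0$ of $X\sqcup X'$ then lies in the graph of $\varphi$. By Theorem \ref{t:1}, $\varphi$ matches all 2-point descendents with one insertion in $R\cdot N_0$ and the other arbitrary. Hence the small $J$-function determines the full fundamental solution of the $q$-difference equations whenever its coefficients generate $K$ as an $R$-module.

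\subsubsection{}
Theorem \ref{t:1} shows that $\bigcup_j R\cdot N_j$ is a subring, since the product is an operation of degree 0, and that this subring is preserved by all the operations. The vanishing condition can therefore always be achieved by adjoining 1-point classes to $R$. When $K$ is generated by line bundles, the invariants with kappa classes are computed from the ordinary ones by Lemma \ref{l:1} below and \cite[Theorem 4]{gx}.

\subsubsection{}
One would like to dispense with kappa classes for all $X$ and all $n$. We do not prove this, and Section \ref{s:sharp} shows that it does not follow from the genus 0 axioms and the adelic characterization. In that sense, the number $n-2$ in Theorem \ref{t:2} and the dimension $5$ in Theorem \ref{t:3} are optimal. The example is a deformation of the potential of an actual variety. We do not know whether it is realized by a second variety.

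Theorems \ref{t:2} and \ref{t:3} are uniqueness statements. Unlike the recursion of \cite{lp}, they use 1-point invariants of higher degree than the invariant to be determined.

\section{Proofs}

\subsection{Kappa classes and traces}
Let $\sigma$ be a permutation of $\{1,\ldots,l\}$, and let $k_0,\ldots,k_l$ be integers with $k_{\sigma(i)}=k_i$. Then $\sigma$ acts on $\mbar_{0,1+l}(X,d)$ preserving $\ev_0$, so we may form
\begin{equation}\label{e:trace}
\tr_\sigma\,\ev_{0*}\big(\so^{\vir}\otimes\cl_0^{k_0}\otimes\cdots\otimes\cl_l^{k_l}\big)\in K .
\end{equation}
Fixed points of $\sigma$ are counted as cycles.

\begin{lemma}\label{l:1}
The space $N_j$ is spanned by $1$ and the traces \eqref{e:trace} for which $\sigma$ has at most $j$ cycles.
\end{lemma}

\begin{proof}
The traces of degree 0 are multiples of $1$, so fix $d\ne0$. For $S\subset\{0,\ldots,l\}$ with $|S|\ge2$, let $E_S$ be the divisor of maps with a tail of degree 0 carrying exactly the markings $S$. These divisors and their intersections are flat over $\mbar_{0,1}(X,d)$, from which $\so^{\vir}$ is pulled back. Call a line bundle \emph{basic} if it is a monomial in the $\cl_i$ and the $\so(E_S)$ with $\sigma$-invariant exponents. Let $V^l$ be the span of the traces of basic bundles, for all permutations of at most $l$ points with at most $j$ cycles.

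Let $E$ be the sum of one $\sigma$-orbit of the $E_S$. Twisting a basic bundle by $\so(-E)$ changes the trace by the trace of its restriction to $E$. Resolve $\so_E$ by the intersections of the components of $E$. Only the $\sigma$-invariant intersections contribute. Each has the form $\mbar_{0,1+l'}(X,d)\times Z$, where $l'<l$ and $Z$ is a product of spaces of stable rational curves. The $l'$ markings correspond to disjoint nonempty subsets of $\{1,\ldots,l\}$, so $\sigma$ permutes them with at most $j$ cycles. A basic bundle restricts to the product of a basic bundle and an equivariant bundle on $Z$. The trace therefore changes by an element of $V^{l-1}$.

By induction on $l$, we may choose the exponents of the $\so(E_S)$ freely without changing the total span. One choice gives \eqref{e:trace}. Another gives
\[
\pi_0^*\cl^{k_0}\otimes\bigotimes_{i=1}^l\pi_i^*\omega_{\log}^{k_i},
\]
where $\pi_i$ forgets all markings but $0$ and $i$. Forgetting one point at a time, we see that this bundle pushes forward to $\cl^{k_0}\otimes\bigotimes_iR\pi_*\omega_{\log}^{k_i}$ on $\mbar_{0,1}(X,d)$, with $\sigma$ permuting the factors. The trace of an $m$-cycle on an $m$-th tensor power is $\Psi^m$, so each cycle yields one kappa class.
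\end{proof}

The linear relations found in this proof do not depend on $X$.

\subsection{The adelic characterization}\label{s:adelic}
A \emph{background} is a finite sum
\[
t=\epsilon\sum_is_i\,q^{k_i},\qquad k_i\in\zz,
\]
with formal variables $\epsilon$ and $s_i$. We work over the ring $\Lambda=\cc[\epsilon][[Q,s]]$ of series in the monomials $M^\alpha=Q^ds^\nu$, where $d$ is a sum of degrees of curves. Tensor products with $\Lambda$ are completed and are suppressed in the notation. The Adams operations fix $\epsilon$ and send $M^\alpha$ to $M^{m\alpha}$.

Choose an injective linear weight $\alpha\mapsto|\alpha|\in\mathbb{R}$, given by a generic real ample combination of the $L_i$ and generic positive weights for the $s_i$. Only finitely many monomials have weight below any bound. Let $\Lambda_+$ be the ideal of series of positive weight.

The permutation-equivariant $J$-function is
\[
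\cj(t)=1-q+t+\sum_{d,l}\frac{Q^d}{l!}\sum_{\sigma\in S_l}\tr_\sigma\,\ev_{0*}\Big(\frac{\so^{\vir}}{1-q\cl_0}\prod_{i=1}^lt(\cl_i)\Big).
\]
Here each cycle of $\sigma$ selects one term of $t$, and a cycle of length $m$ which selects the $i$-th term has coefficient $\epsilon s_i^m$. The coefficient of each $M^\alpha$ is a rational function of $q$, with poles only at $0$, $\infty$, and roots of unity. By Lemma \ref{l:1}, the coefficient of $\epsilon^j$ takes values in $N_j$.

A further input $u\in K[q^{\pm1}]\otimes\Lambda_+$ may be added at the fixed points of $\sigma$ alone. We denote the result by $\cj(t;u)$, and its derivatives at $u=0$ by $\partial_{u_1}\cdots\partial_{u_n}\cj(t)$. The series $\cj(0;u)$ generates the operations \eqref{e:op}.

\emph{Fake} invariants are defined by integrating $\ch(\cdot)\td(T^{\vir})$ against the virtual class. Put $q=e^z$. The range of the fake $J$-function is a Lagrangian cone
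\[
\mathcal{C}^{\fake}=\triangle\,\mathcal{C}^{H}\subset K((z)),
\]
where $\mathcal{C}^H$ is the cone of the cohomological theory and $\triangle$ is multiplication by a characteristic class independent of $Q$. If $T$ is the tangent space at a point $f$, then $f\in zT\subset\mathcal{C}^{\fake}$, and $T$ is stable under $z$ and under the operators
\begin{equation}\label{e:div}
zQ_i\partial_{Q_i}-c_1(L_i).
\end{equation}
See \cite{gt} and \cite[\S\S1,3]{gx}. Hence $T=\sfs\cdot K[[z]]$ for a unique operator $\sfs=1+O(1/z)$, and $\sfs(-z)^*\sfs(z)=1$.

For a root of unity $\zeta$ of order $m$, let $f_\zeta(z)$ be the Laurent expansion of $f(\zeta^{-1}e^{z/m})$. We use \cite[Theorem 1]{gx}, which states that $\cj$ is characterized by the following conditions.
\begin{enumerate}
\item[(A1)] $\cj(t;u)_1\in\mathcal{C}^{\fake}$.
\item[(A2)] Let $T_1=\sfs\cdot K[[z]]$ be the tangent space at $\cj(t)_1$. For $\zeta\ne1$,
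\[
\cj(t;u)_\zeta\in T_\zeta:=\Lambda\cdot\nabla_\zeta\Psi^m(T_1).
\]
\end{enumerate}
In (A2), $\Psi^m$ acts on $K$ and $\Lambda$ and sends $z$ to $mz$. Up to a scalar, $\nabla_\zeta$ is the multiplicative class of $T_X^*$ whose value on a line bundle $y$ is
\[
\Big(\frac{1-y}{1-y^m}\Big)^{\delta}\exp\sum_{k>0}\Big(\frac{y^k}{k(1-\zeta^{-k}e^{kz/m})}-\frac{y^{km}}{k(1-e^{kmz})}\Big).
\]
The series abbreviates the expansion of an infinite product, and $\delta$ is $0$ or $1$ according to whether that product starts at index $0$ or $1$. Our arguments are valid for either normalization. For disconnected $X$, the theorem is applied to each component.

Since $T_\zeta$ does not depend on $u$, all derivatives $\partial_{u_1}\cdots\partial_{u_n}\cj(t)$ expand in $T_\zeta$ for $\zeta\neq1$. For $n\le1$, they also expand in $T_1$.

The first derivatives span the tangent space to the range of $\cj(t;\cdot)$. This space is stable under $q^{\pm1}$ by (A1) and (A2). As the range is the graph of a differential, the space is also isotropic for the form $\operatorname{Res}_{q=0,\infty}(f(q^{-1}),f'(q))\,dq/q$. Therefore the pairing $(f(q^{-1}),f'(q))$ of two first derivatives has no poles at roots of unity. Their expansions generate $T_\zeta$, as one checks modulo $\Lambda_+$. We conclude that
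\begin{equation}\label{e:orth}
\big(a(-z),b(z)\big)\ \text{is regular for all }a\in T_{1/\zeta},\ b\in T_\zeta .
\end{equation}

\subsection{The twisting classes}
Expanding the series in $z$, we find that $\log\nabla_\zeta(y)$ equals
\begin{multline}\label{e:nabla}
\sum_{a=1}^{m-1}\Big(\frac am-\delta\Big)\log(1-\zeta^{-a}y)\\
-\sum_{j\ge2}\frac{z^{j-1}}{j!}\sum_{a=1}^{m-1}\Big(B_j\Big(\frac am\Big)-B_j(0)\Big)\Li_{2-j}(\zeta^{-a}y),
\end{multline}
where the $B_j$ are the Bernoulli polynomials. Put $y=e^{-x}$ and pair $a$ with $m-a$. The identity $B_j(1-w)=(-1)^jB_j(w)$ and the inversion formulas for $\Li_{2-j}$ show that \eqref{e:nabla} is the sum of a term independent of $x$, an odd series in $x$, and
\[
\Big(\frac12-\delta\Big)\log\frac{1-y^m}{1-y}.
\]

Let $\theta=\td(X)^{1/2-\delta}$. For $\lambda\in\cc^*$, let $\Psi^\lambda$ act on $H^{2i}(X)$ by $\lambda^i$. The operators
\[
\theta\,\Psi^\lambda\exp\Big(\sum_{k\ge3\text{ odd}}b_k\ch_k(T_X)\Big)\theta^{-1},\qquad\lambda\in\cc^*,\ b_k\in\cc,
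\]
form an algebraic group $G\subset GL(K)$. By the above, as operators on $K$,
\[
\nabla_\zeta\Psi^m=g_\zeta(z)\,e^{c(z)c_1(X)},\qquad g_\zeta(z)\in G(\cc[[z]]),\quad c(z)\in\cc[[z]],
\]
up to an invertible scalar series on each component of $X$. Such scalars do not affect $T_\zeta$. Because $T_1$ is stable under \eqref{e:div} for $L_2=\omega_X$, the factor $e^{c(z)c_1(X)}$ has the same effect on the subspace as a rescaling of $Q_2$ by a power of $e^{zc(z)}$. Writing $\sfs=\sum M^\alpha\sfs_\alpha(z)$, we obtain $T_\zeta=\Sigma_\zeta\cdot K[[z]]$, where
\begin{equation}\label{e:sigma}
\Sigma_\zeta=\sum_\alpha M^{m\alpha}\,w_\alpha(z)\;g_\zeta(z)\,\sfs_\alpha(mz)\,g_\zeta(z)^{-1}
\end{equation}
and $w_\alpha\in1+z\cc[[z]]$ is multiplicative in $\alpha$. The same formula expresses $\Sigma_\zeta^{-1}$ in terms of $\sfs^{-1}$. We set $\Sigma_1=\sfs$.

\begin{lemma}\label{l:2}
For every $p_0$, the pairs $(\zeta,g_\zeta(0))$, with $\zeta$ of prime order $p>p_0$, are Zariski dense in $\cc^*\times G$.
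\end{lemma}

\begin{proof}
Let $(\!(\xi)\!)$ be the odd periodic function equal to $\xi-\frac12$ on $(0,1)$. For odd $k\ge3$, put
\[
F_k(\xi)=\sum_{b\ge1}\frac{(\!(b\xi)\!)}{b^k}.
\]
The function $F_k$ is bounded and is continuous at irrational points. At a reduced fraction $c/e$, its left limit exceeds its right limit by $Z_ke^{-k}$, where $Z_k=\sum b^{-k}$. For $k=1$, such series describe the distribution of cotangent sums, see \cite{be,mr}.

Let $\zeta=e^{2\pi ih/p}$ and $h\bar h\equiv1\bmod p$. For odd $k\ge3$,
\[
\frac{d^k}{dx^k}\log(1-e^{-x})=(k-1)!\sum_{n\in\zz}(x+2\pi in)^{-k}.
\]
Insert this in \eqref{e:nabla} at $z=0$ and sum over $b=ah+np$. The coefficient of $x^k/k!$ is $2(k-1)!\,(p/2\pi i)^kF_k(\bar h/p)$. The factor $p^k$ is absorbed by moving $\Psi^p$ to the left, so $g_\zeta(0)$ has parameters
\[
\lambda=p,\qquad b_k=\frac{2(k-1)!}{(2\pi i)^k}\,F_k(\bar h/p).
\]

Suppose a nonzero polynomial in $\zeta,\lambda,b_3,b_5,\ldots$ vanishes at all these points. Its leading coefficient in $\lambda$ then tends to $0$ as $p\to\infty$, uniformly in $h$. By Weil's bound for Kloosterman sums \cite{we}, the points $(h/p,\bar h/p)$ equidistribute in the torus. So $\zeta$ can approach any point of the unit circle while $\bar h/p$ approaches any irrational $\xi$. We obtain a nonzero polynomial $P$ with
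\[
P(F_3(\xi),F_5(\xi),\ldots)=0\qquad\text{for all irrational }\xi .
\]

Choose such a $P$ of least degree, and let $k$ be the least index of a variable occurring in $P$. The relation also holds for both one-sided limits at every fraction $c/e$. Subtract the two and let $c/e$ tend to an irrational $\xi$, so that $e\to\infty$. Taylor's formula gives
\[
0=e^{-k}\big(Z_k\,\partial_kP(F_3(\xi),F_5(\xi),\ldots)+o(1)\big).
\]
Hence $\partial_kP$ is a nonzero relation of smaller degree, a contradiction.
\end{proof}

\subsection{Poles at roots of unity}
Let $\cb_t\subset\operatorname{End}(K)[\epsilon]$ be the $\cc[\epsilon]$-algebra generated by the operators $gBg^{-1}$ and their adjoints, where $g\in G$ and $B$ is the coefficient of some $M^\alpha z^{-k}$ in $\sfs$.

Let $E$ be a finite dimensional vector space. Consider a series $f=\sum M^\alpha f_\alpha(q)$ whose coefficients are rational functions with values in $K[\epsilon]\otimes E$, with poles only at $0$, $\infty$, and roots of unity. Let $[f]_+$ be its Laurent polynomial part. Let $\la f\ra\subset K[\epsilon]\otimes E$ be the $\cc[\epsilon]$-span of the values of all the $f_\alpha$.

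\begin{lemma}\label{l:3}
Suppose $f_\zeta\in T_\zeta\otimes E$ for all roots of unity $\zeta\ne1$.
\begin{enumerate}
\item[(i)] The space $\la f\ra$ is stable under $\cb_t$.
\item[(ii)] If the hypothesis also holds for $\zeta=1$, then $\la f\ra\subset\cb_t\cdot\la[f]_+\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $W=\la f\ra$, and let
\[
\mathcal{A}=\{B\in\operatorname{End}(K)[\epsilon]\ :\ gBg^{-1}W\subset W\text{ for all }g\in G\}.
\]
This is a subalgebra stable under conjugation by $G$. Hence $\mathcal{A}((z))$ is stable under conjugation by $g_\zeta(z)$.

Suppose some coefficient of $\sfs^{-1}$ is not in $\mathcal{A}$. Choose such a coefficient $B$, of $M^\beta z^{-k}$, with $|\beta|$ minimal and then with $k$ maximal. Necessarily $k\ge1$. Fix $\alpha$, and let $\zeta$ have large prime order $p$, so that $f_\alpha$ is regular at $\zeta^{-1}$.

The series $\Sigma_\zeta^{-1}f_\zeta$ is regular in $z$. By \eqref{e:sigma}, its coefficient of $M^{\alpha+p\beta}$ is a sum over $\beta'$ of terms
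\[
w_{\beta'}(z)\;g_\zeta(z)\,(\sfs^{-1})_{\beta'}(pz)\,g_\zeta(z)^{-1}\,f_{\alpha+p(\beta-\beta')}(\zeta^{-1}e^{z/p}).
\]
The terms with $|\beta'|>|\beta|$ are absent for large $p$, since then $\alpha+p(\beta-\beta')$ has negative weight. The terms with $|\beta'|<|\beta|$ lie in $W((z))$. Modulo $W((z))$, the remaining term is
\[
(pz)^{-k}\,g_\zeta(0)Bg_\zeta(0)^{-1}f_\alpha(\zeta^{-1})+O(z^{1-k}).
\]
Regularity forces $g_\zeta(0)Bg_\zeta(0)^{-1}f_\alpha(\zeta^{-1})\in W$. By Lemma \ref{l:2}, we have $gBg^{-1}f_\alpha(q)\in W$ for all $g$ and $q$. As $\alpha$ was arbitrary, $B\in\mathcal{A}$, a contradiction.

So the coefficients of $\sfs^{-1}$, and hence those of $\sfs$, lie in $\mathcal{A}$. By \eqref{e:orth}, the series $\Sigma_{1/\zeta}(-z)^*f_\zeta$ is also regular. The same argument applied to this series shows that the adjoint generators preserve $W$.

(ii) The coefficients of $\Sigma_\zeta^{-1}$ lie in $\cb_t$, and $\Sigma_\zeta^{-1}\equiv1$ modulo $\Lambda_+$. Regularity of $\Sigma_\zeta^{-1}f_\zeta$ therefore expresses the polar part of $f_\alpha$ at $\zeta^{-1}$ through elements of $\cb_t$ applied to coefficients of lower weight. Since $f_\alpha$ is the sum of $[f_\alpha]_+$ and its polar parts at roots of unity, the claim follows by induction on the weight.
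\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:t1}
We first treat insertions $\gamma_i\in N_{j_i}$.

Two backgrounds in disjoint sets of variables are both specializations of their sum. Hence the algebras $\cb_t$ form a directed system. Let $\cb$ be their union. For $n\ge0$, use the pairing to view $\partial_{u_1}\cdots\partial_{u_n}\cj(t)$, with $u_i$ ranging over $q^{k_i}K$, as a series with values in $K^{\otimes(1+n)}[\epsilon]$. Let $\cn_n$ be the $\cc[\epsilon]$-span of the values of these series, for all backgrounds and all $k_i$.

By Lemma \ref{l:3}(i), $\cn_n$ is stable under $\cb$ acting on the factor numbered $0$. It is also stable under permutations of the $1+n$ factors, by the symmetry of the markings. Here the powers $\cl_0^k$ with $k\geq0$ and with $k<0$ are obtained by expanding at $q=0$ and at $q=\infty$. Therefore
\begin{equation}\label{e:slots}
\cn_n\text{ is stable under the action of }\cb\text{ on every factor.}
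\end{equation}

Repeating each term of a background $c$ times and identifying the variables replaces $\epsilon$ by $c\epsilon$. So $\cn_0$ is graded by the powers of $\epsilon$. Lemma \ref{l:1} and both parts of Lemma \ref{l:3} now give
\[
\bigoplus_j\epsilon^jN_j=\cn_0=\cb\cdot1 .
\]

For $\Omega'\in\cn_n$, write $\Omega'(\gamma_1,\ldots,\gamma_n)$ for the contraction in the last $n$ factors. We claim that, for $n\geq1$,
\begin{equation}\label{e:units}
\epsilon^{n-1}\,\Omega'(1,\ldots,1)\in\cb\cdot1 .
\end{equation}
Indeed, $\epsilon^{n-1}\partial_{q^{k_1}}\cdots\partial_{q^{k_n}}\cj(t)$ is the coefficient of $s'_2\cdots s'_n$ in the first derivative
\[
\partial_{q^{k_1}}\cj\Big(t+\epsilon\sum_{i=2}^ns'_iq^{k_i}\Big).
\]
Its Laurent polynomial part is $q^{k_1}\cdot1$, so Lemma \ref{l:3}(ii) applies.

An operation \eqref{e:op} defines a tensor $\Omega\in\cn_n$. Write $\epsilon^{j_i}\gamma_i=B_i\cdot1$ with $B_i\in\cb$. By \eqref{e:slots}, the tensor $\Omega'=(1\otimes B_1^*\otimes\cdots\otimes B_n^*)\,\Omega$ lies in $\cn_n$. By \eqref{e:units},
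\[
\epsilon^{n-1+\sum j_i}\,\Omega(\gamma_1,\ldots,\gamma_n)=\epsilon^{n-1}\Omega'(1,\ldots,1)\in\cb\cdot1 .
\]
We have proved
\begin{equation}\label{e:N}
\Omega(N_{j_1},\ldots,N_{j_n})\subset N_{n-1+\sum j_i}.
\end{equation}

It remains to add the line bundles, for which we follow \cite{lp}. Divisors below are pulled back from the smooth stack of degree-labelled curves \cite{co}. For $S\subset\{1,\ldots,n\}$ and a degree $e$, let $D_{S,e}$ be the divisor of curves with a branch of degree $e$ carrying exactly the markings $S$. Let $C_{S,e}$ be the divisor in the universal curve swept out by these branches. Let $P$ be a monomial in the $L_i$, pulled back to the universal curve, and let $x_0$ be the section numbered $0$. The bundle
\[
P\otimes\so\Big(\sum_{S,e}\la e,P\ra\,C_{S,e}-\la d,P\ra\,x_0\Big)
\]
has degree $0$ on every component of every fiber, so it is a pull-back from the base. Restriction to the sections yields the relation of \cite[Theorem 1]{lp}, as an isomorphism of line bundles:
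\begin{equation}\label{e:lp}
\ev_i^*P\cong\ev_0^*P\otimes\cl_0^{\la d,P\ra}\otimes\so\Big(-\sum_{S\ni i,\ e}\la e,P\ra\,D_{S,e}\Big).
\end{equation}

We prove Theorem \ref{t:1} for operations twisted by arbitrary monomials in the $\so(D_{S,e})$ with $S\neq\emptyset$, by induction on the $L_1$-degree and then on $n$.

For $S\ne\emptyset$, stability implies that a curve has at most one branch of type $(S,e)$. So $D_{S,e}$ is the fiber product over $X$ of two spaces of stable maps, with the product virtual structure sheaf \cite{lee}. The cotangent lines and the bundles $\so(D_{S',e'})$ restrict to products of bundles of the same kind on the two factors. Twisting by $\so(-D_{S,e})$ therefore changes an operation by a composition of two twisted operations, with $|S|$ and $n-|S|+1$ inputs. By stability, both come earlier in the induction. Since
\[
(|S|-1)+(n-|S|)=n-1,
\]
the composition takes values in $R\cdot N_{n-1+\sum j_i}$. Thus the twists may be ignored.

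We may assume $\gamma_i=P_i\nu_i$, with $P_i\in R$ a monomial and $\nu_i\in N_{j_i}$. Apply \eqref{e:lp} to each $P_i$, discard the twists, and use the projection formula. The result is $P_1\cdots P_n$ times an operation evaluated on $\nu_1,\ldots,\nu_n$. Now \eqref{e:N} completes the proof.\qed

\subsection{Proof of Theorem \ref{t:2}}\label{s:t2}
Form $K$, $R$, and $N_j$ for the variety $Y=X\sqcup X'$ with the line bundles $L_i\sqcup L_i'$. Define a linear function on $K$ by
\[
\ell(a)=\chi(X,a)-\chi(X',a).
\]
The hypothesis of (i) says that $\ell$ vanishes on $R\cdot N_{n-2}$. The difference between corresponding $n$-point invariants of $X$ and $X'$ is
\[
\ell\big(\gamma_0\cdot\Omega(\gamma_1,\ldots,\gamma_{n-1})\big),\qquad\gamma_i\in R .
\]
It vanishes by Theorem \ref{t:1}.

In (ii), $\ell$ vanishes on $W=\bigcup_jR\cdot N_j$. By Theorem \ref{t:1}, $\cj(0;u)$ takes values in $W$ whenever $u$ does. By (A1), its expansion at $q=1$ is the fake $J$-function with input
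\[
x=u+(\text{polar parts of }\cj(0;u)\text{ at roots of unity}\neq1).
\]
The added term takes values in $W$ and vanishes modulo $Q$ identically in $u$. Solving degree by degree, we can choose a $W$-valued $u$ for which $x\equiv\sum s_i\gamma_iz^{k_i}$ modulo any given power of $z$, for given $\gamma_i\in R$. The $\psi$ classes are nilpotent, so the fake operations send $R$ into $W$. Hence the fake invariants of $R$ agree for $X$ and $X'$.

The classes $c_1(L_i)=\log L_i$, $i\in I$, lie in $R$. The virtual dimension is the same function of $d$ and $n$ for both varieties, since $L_2$ is canonical. For homogeneous insertions whose total degree equals the virtual dimension, the fake invariant is the cohomological one. This proves (ii).\qed

\subsection{Proof of Theorem \ref{t:3}}
We keep the notation of Section \ref{s:t2}, take the background $t=0$, and omit $\epsilon$. Orthogonality now refers to the form $\ell(ab)$. This does not change the adjoints of our operators, which are block diagonal. Let $K^a\subset K$ consist of the classes with Chern character in $H^{\ge2a}(Y)$, so $K^6=0$.

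As $\omega_Y$ is nef, a fake or cohomological operation with inputs in $K^{a_1},\ldots,K^{a_n}$ takes values in $K^{2+\sum(a_i-1)}$. Together with the fundamental class axiom, this has two consequences.

First, the big quantum product satisfies $K^a\star K^b\subset K^{a+b}$. For any tangent space of $\mathcal{C}^{\fake}$, we have
\begin{equation}\label{e:birk}
\sfs=\triangle\,S^H_\tau\,U(z),
\end{equation}
where $S^H_\tau$ is the cohomological fundamental solution at some point $\tau$ and $U$ is an invertible power series. All the factors preserve the filtration, and so does $\cb_0$.

Second, if the input of the fake $J$-function lies in $K^2$, then $\sfs-1$ takes values in $K^2$. By \eqref{e:sigma}, the polar parts of $\cj(0)$ at $\zeta\neq1$ involve $\sfs$ only in lower weight. Induction on the weight now shows that all polar parts of $\cj(0)$ lie in $K^2$. Hence $N_0\subset\cc\cdot1+K^2$.

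Let $W=R\cdot N_0$, so $\ell(W)=0$ by hypothesis. For $w\in W$, Theorem \ref{t:1} gives $w\in\la\partial_w\cj(0)\ra\subset W$. By Lemma \ref{l:3}(i), $W$ is stable under $\cb_0$. Moreover $N_0=\cb_0\cdot1$ by Lemma \ref{l:3}, and
\[
\ell\big(\gamma\,(B1)\,w\big)=\ell\big(B^*(\gamma w)\big)=0\qquad(\gamma\in R,\ B\in\cb_0,\ w\in W).
\]
So $W$ is isotropic. The larger space
\[
W'=W+(W^\perp\cap K^4)
\]
is also isotropic, and is stable under $R$ and $\cb_0$. It contains $1$, so $\ell(W')=0$. It suffices to show that $\cj=\cj(0;u)$ takes values in $W'$ for $u=\sum s_i\gamma_iq^{k_i}$ with $\gamma_i\in R$.

We argue order by order in $s$, as in the unfolding theorem of Hertling and Manin \cite{hm}. Let $\sfs$ now correspond to the tangent space at $\cj_1$. Suppose $\sfs$ preserves $W'$ modulo $(s)^k$, which is true for $k=1$, and work modulo $(s)^k$. Let $\partial$ be one of the derivatives $\partial/\partial s_j$. The operators $\Sigma_\zeta$ with $\zeta\ne1$ do not depend on $u$ and preserve $W'$. The proof of Lemma \ref{l:3}(ii) then shows that $\cj$ and $\partial\cj$ take values in $W'$.

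The operators
\[
C=z\,\sfs^{-1}\partial\sfs,\qquad C_i=\sfs^{-1}\big(zQ_i\partial_{Q_i}\sfs-c_1(L_i)\,\sfs\big)\quad(i\in I)
\]
are independent of $z$ and self-adjoint. By \eqref{e:birk}, they are conjugate by $U(0)$ to operators of quantum multiplication, so they commute. Each $C_i$ preserves $W'$.

Write $\sfs^{-1}\cj_1=z\,e+O(z^2)$. Then $\sfs^{-1}\partial\cj_1=Ce+O(z)$, so both $e$ and $Ce$ lie in $W'$. Modulo $\Lambda_+$, we have $e=-1$ and $C_ie=c_1(L_i)$. Since $N_0\subset\cc\cdot1+K^2$, the module $W'$ is generated over $\Lambda$ by $e$, the $C_ie$, and $W'\cap K^2$.

Subtract from $C$ a $\Lambda$-linear combination of $1$ and the $C_i$ to obtain an operator $C'$ with $C'e\in W'\cap K^2$. As $U(0)e$ is a unit of the quantum ring, $C'$ raises the filtration by $2$. We have $C'C_ie=C_iC'e\in W'$. If $w\in W'\cap K^2$, then $C'w\in K^4$. This class is orthogonal to $K^2$ by degree. It is orthogonal to $e$ and the $C_ie$ because $C'$ is self-adjoint and $W'$ is isotropic. Hence $C'w\in W^\perp\cap K^4\subset W'$.

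Thus $C$, and therefore $\partial\sfs=\sfs C/z$, preserves $W'$ modulo $(s)^k$. So $\sfs$ preserves $W'$ modulo $(s)^{k+1}$, and the induction is complete.\qed

\section{Examples}

\subsection{The Grassmannian $G(2,5)$}
Let $\mathcal{S}$ and $\mathcal{Q}$ be the tautological bundles, and let $H$ be the Pl\"ucker class. The space of pointed lines is the fiber product of $\pp(\mathcal{S}^*)$ and $\pp(\mathcal{Q})$ over $G(2,5)$, and $\psi$ is the sum of the two relative hyperplane classes. In terms of Segre classes,
\begin{equation}\label{e:g25}
\ev_*\psi^5=10s_2(\mathcal{S}^*)+10s_1(\mathcal{S}^*)s_1(\mathcal{Q})+5s_2(\mathcal{Q})=20H^2-5c_2(\mathcal{S}).
\end{equation}
This is the leading term of $\ch\ev_*(\cl-1)^5$, and it is not a multiple of $H^2$. So the subring generated by line bundles violates the vanishing condition of \cite{lp} in degree 1. Theorem \ref{t:2} applies to it nevertheless.

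\subsection{Sharpness}\label{s:sharp}
Any potential on $H^*(X)$ satisfying the genus 0 axioms of \cite{km} defines a cone $\mathcal{C}^H$. It then defines $K$-theoretic invariants by (A1) and (A2), and invariants with kappa classes by the relations of Lemma \ref{l:1}.

\begin{proposition}
For every $n\ge3$, there is a variety $X$ of dimension $n+3$ with trivial canonical bundle, and a potential $\Phi'$ on $H^*(X)$ satisfying the genus 0 axioms, with the following properties.
\begin{enumerate}
\item[(i)] $\Phi'$ and the Gromov--Witten potential $\Phi$ have the same 1-point $K$-invariants with at most $n-3$ kappa classes, for all insertions from $K$.
\item[(ii)] Their $n$-point descendent $K$-invariants of the unit class are not all equal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\subset G(2,5)$ be a general hyperplane section. Let $X_6\subset V\times V$ be a general intersection of four divisors of type $(1,1)$. Let $X=X_6\times A$, where $A$ is an abelian variety of dimension $n-3$. We take degrees to be curve classes.

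By the Lefschetz theorem, $X_6$ has Betti numbers $b_1=b_3=0$, $b_2=2$, $b_4=5$. Restriction to a fiber $X_6$ is a homomorphism of big quantum rings. For $\tau\in H^*(X)$, let $\tau_2$ and $\tau_4$ be the components of its restriction in $H^2(X_6)$ and $H^4(X_6)$. Put
\[
v_\beta=\ev_*[\mbar_{0,1}(X_6,\beta)]^{\vir}\in H^4(X_6),\qquad v=\sum_{\beta\neq0}Q^\beta e^{\la\beta,\tau_2\ra}v_\beta .
\]
For divisors $c,c'$ on $X_6$, the $H^4$ component of $c\star c'$ is $cc'+\partial_c\partial_{c'}v$. Each of the five equations of $X_6$ which have degree 1 on a line contributes a factor $\psi$ modulo divisors. So by \eqref{e:g25}, $v_{(1,0)}$ and $v_{(0,1)}$ span $H^4(X_6)$ modulo products of divisors.

Let $\tau(t)$ be the point attached by \eqref{e:birk} to a background $t$. Choose a nonzero covector $\lambda_Q\in H^4(X_6)^*[[Q]]$ without constant term such that:
\begin{itemize}
\item $\lambda_Q$ annihilates the small quantum products of pairs of divisors;
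\item the function $\mu(\tau)=\lambda_{Qe^{\tau_2}}(\tau_4)$ vanishes at $\tau(0)$.
\end{itemize}
These are four linear conditions on five unknowns. Define
\[
\Phi'=\Phi+\mu^n .
\]
The dimension, divisor, and fundamental class axioms are clear.

To check the WDVV equation, let $\nu=n\mu^{n-1}\lambda_{Qe^{\tau_2}}$ be the derivative of $\mu^n$ in $\tau_4$. The terms quadratic in $\mu^n$ vanish by degree. It suffices to consider classes $a,b,c,c'$ of positive degree, and only their restrictions to $X_6$ enter. The pairing $(a\star b,c\star c')$ changes by
\[
(\partial_a\partial_b\nu)(c\star c')+(\partial_c\partial_{c'}\nu)(a\star b).
\]
Differentiating the identity $\nu(c\star c')=0$ twice shows that the first term equals
\[
-(\partial_a\nu)(\partial_b\partial_c\partial_{c'}v)-(\partial_b\nu)(\partial_a\partial_c\partial_{c'}v)-\nu(\partial_a\partial_b\partial_c\partial_{c'}v).
\]
The change is therefore symmetric in all four classes, and WDVV holds for $\Phi'$.

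We have $\tau(t)\equiv\tau(0)$ modulo $\epsilon$. So the Hessian of $\mu^n$ at $\tau(t)$ vanishes modulo $\epsilon^{n-2}$. The operator $S^H_{\tau(t)}$ is determined by its value at $Q=0$ and its differential equations in $Q$, whose coefficients are total derivatives of the Hessian of the potential along $\tau(t)$. It is thus the same for $\Phi$ and $\Phi'$ modulo $\epsilon^{n-2}$. Hence $\cj(t)$ satisfies (A1) and (A2) for $\Phi'$ modulo $\epsilon^{n-2}$, which proves (i).

Let $Q^{\beta_0}\lambda_0$ be the term of $\lambda_Q$ of lowest weight. The covector $\lambda_0$ annihilates products of divisors, so it is nonzero on $v_\beta$ for $\beta=(1,0)$ or $(0,1)$. The class $\gamma=\ev_*\so^{\vir}\in N_0$ of degree $\beta$ has leading term $v_\beta$. The first degree in which $\Phi$ and $\Phi'$ differ is $n\beta_0$. In this degree, the $K$-invariants change by the same amount as the fake ones. By the dimension axiom, the $n$-point invariant with all insertions $\gamma$ changes by $n!\,\lambda_0(v_\beta)^n\ne0$.

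For $t=0$, the spaces $T_\zeta$ and the algebra $\cb_0$ are the same for both potentials. The correlators of $\Phi'$ are symmetric, since its tangent spaces are isotropic by \eqref{e:orth}, (A1), and the residue theorem. As in \eqref{e:slots}, the span of the differences of the $n$-point tensors is therefore stable under $\cb_0$ on every factor. Since $\gamma\in\cb_0\cdot1$, some difference is nonzero on $(1,\ldots,1)$. This proves (ii).
\end{proof}

For $n=3$, the variety is a Calabi--Yau sixfold. Neither Theorem \ref{t:3} in dimension 6 nor Theorem \ref{t:2}(i) with fewer kappa classes can therefore be derived from these axioms.

\end{document}
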